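\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,bm,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Le}{\mathrm{Le}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\bU}{\bm{U}}
\newcommand{\bu}{\bm{u}}
\newcommand{\bw}{\bm{w}}
\newcommand{\bz}{\bm{z}}
\newcommand{\bff}{\bm{f}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of Hopf bifurcation]{A short proof of Hopf bifurcation at high Lewis number in an ignition-temperature combustion model}
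\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Free interface problem; traveling wave; Hopf bifurcation; dispersion relation; combustion}
\subjclass[2020]{Primary: 35R35; Secondary: 35B32, 35K55, 80A25}

\begin{abstract}
We consider a thermo-diffusive flame with first-order reaction, switched on at a free interface where the temperature equals $\Theta_i$. Brauner, Lorenzi and Zhang proved that, when the inverse Lewis number $\eps$ is small, the traveling wave undergoes a Hopf bifurcation at a value $m^c(\eps)$, close to $6$, of the parameter $m=\Theta_i/(1-\Theta_i)$. We give a short proof of this theorem in the same function spaces. Treating the ignition condition as a constraint makes the linearization a rank-one perturbation of a triangular operator. Its critical eigenvalues are zeros of an explicit function which is analytic at $\eps=0$, and the Implicit Function Theorem reduces their study to a quadratic equation. As a by-product, $m^c(\eps)=6-42\eps+O(\eps^2)$.
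\end{abstract}

\maketitle

\section{Introduction}

This note concerns the onset of pulsations of a planar flame in the thermo-diffusive model with stepwise kinetics and first-order reaction of \cite{BGKS15}. The unknowns are the temperature $\Theta$, the concentration $\Phi$ of the deficient reactant, and the position $g$ of the interface behind which the reaction takes place. They satisfy
\begin{equation}\label{model}
\left\{
\begin{aligned}
&\Theta_t=\Theta_{xx}+A\Phi\,\chi_{\{x<g(t)\}}, && x\neq g(t),\\
&\Phi_t=\eps\Phi_{xx}-A\Phi\,\chi_{\{x<g(t)\}}, && x\neq g(t),\\
&\Theta=\Theta_i,\quad [\Theta]=[\Phi]=[\Theta_x]=[\Phi_x]=0,\quad && x=g(t).
\end{aligned}
\right.
\end{equation}
Here $\Theta_i\in(0,1)$ is the ignition temperature, $\eps=1/\Le\in(0,1)$ is the inverse Lewis number, and $[\,\cdot\,]$ is the right limit minus the left limit. We put
\[
m=\frac{\Theta_i}{1-\Theta_i},\qquad A=m+\eps m^2 .
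\]
With this normalization of $A$, problem \eqref{model} has a traveling wave $\bU=(\Theta^0,\Phi^0)$ of speed one, which joins the burnt state $(1,0)$ to the fresh state $(0,1)$:
\begin{equation}\label{wave}
\bU(\xi)=
\begin{cases}
\Big(1-\dfrac{e^{m\xi}}{1+m},\ \dfrac mA\,e^{m\xi}\Big), & \xi<0,\\[3mm]
\Big(\Theta_ie^{-\xi},\ 1-\dfrac{\eps m^2}{A}\,e^{-\xi/\eps}\Big), & \xi>0.
\end{cases}
\end{equation}

The linear analysis in \cite{BGKS15} predicts that this wave gives way to a pulsating flame at large Lewis number. (For cellular instabilities in related models, see \cite{ABLZ18} and the survey \cite{BL21}.) The prediction was made rigorous by Brauner, Lorenzi and Zhang. Their main result \cite[Theorems 5.3 and 5.4]{BLZ20} states that, for small $\eps$, a Hopf bifurcation occurs at a value $m=m^c(\eps)$ which tends to $6$ as $\eps\to0$.

Their proof, the only one we know of, has two long parts. The first is the spectral analysis of an operator $L$ whose transmission conditions couple the two unknowns. Its resolvent is computed in full from a $4\times4$ system, two resonant values are treated separately, and the eigenvalue $0$ is removed by a spectral projection. The second part is the construction of $m^c(\eps)$. Repeated squaring turns the dispersion relation into a polynomial of degree seven. Purely imaginary roots are then detected through the sixth Hurwitz determinant and Orlando's formula, and are shown not to be spurious by Hurwitz's Theorem.

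Our aim is to replace both parts by two observations. First, if the condition $\Theta=\Theta_i$ is kept as a constraint which determines the speed, then the linearization is a rank-one perturbation of a triangular operator. Its domain does not depend on $m$, and translations produce no eigenvalue. A one-line resolvent formula gives sectoriality, the eigenvalues and their simplicity in terms of a scalar function $E$. Second, although the limit $\eps\to0$ is singular for \eqref{model}, it is regular for $E$, which is jointly analytic in $(\lambda,m,\eps)$ at $\eps=0$. No squaring is therefore needed.

We take from \cite{BLZ20} the parameters $m$ and $\eps$, the weighted space (of the kind introduced in \cite{S76}), the comparison with $\eps=0$, and the final appeal to the abstract Hopf theorem of Da Prato and Lunardi \cite{DL86,Lunardi95}. No result of \cite{BLZ20} is used in the proofs. The elimination of a front in favor of a fully nonlinear equation follows \cite{BHL00}, and formula \eqref{speed} for the speed is the second-order Stefan condition of \cite{BL18,BLZ20}. Regarding the speed as the multiplier of a phase condition is the viewpoint of the freezing method \cite{BT04,RKML03}. The rank-one resolvent formula is classical, see \cite[Chapter IV, \S6]{Kato}.

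The plan is the following. In Section \ref{sec-linear} we fix the interface, invert the triangular operator and compute $E$. In Section \ref{sec-nonlinear} we eliminate the front and analyze the linearization. The critical value is constructed in Section \ref{sec-roots}. Section \ref{sec-hopf} contains the main result, Theorem \ref{thm-hopf}, together with its translation to problem \eqref{model} and to the unknown used in \cite{BLZ20}.

\section{The linear operator}\label{sec-linear}

\subsection{The system in the frame of the interface}
Let $\xi=x-g(t)$, and write $(\Theta,\Phi)=\bU(\xi)+\bu(t,\xi)$ and $\dot g=1+c(t)$. A dot stands for $\partial_t$ and a prime for $\partial_\xi$, the latter being taken on each open half-line separately. With $\chi_-=\chi_{\{\xi<0\}}$, set
\[
\mathcal L\bu=\big(u_1''+u_1'+A\chi_-u_2,\ \ \eps u_2''+u_2'-A\chi_-u_2\big),\qquad \ell\bu=u_1(0^+).
\]
From \eqref{wave} we read off
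\begin{equation}\label{facts}
\mathcal L\bU=\mathcal L\bU'=0,\quad [\bU]=[\bU']=0,\quad [\bU'']=\Big(m,-\frac m\eps\Big),\quad \ell\bU''=-\ell\bU'=\Theta_i .
\end{equation}
Hence \eqref{model} becomes
\begin{equation}\label{fixed}
\dot\bu=\mathcal L\bu+c\,(\bU'+\bu'),\qquad [\bu]=[\bu']=0,\qquad \ell\bu=0 .
\end{equation}
As in \cite{BLZ20}, the behavior of $\bu$ at infinity is prescribed through the following space.

\begin{definition}
For $0<d\le1$, let $W_d$ be the Banach space of continuous functions $f$ on $\R\setminus\{0\}$ which have one-sided limits at $0$ and finite norm
\[
\|f\|_{W_d}=\sup_{\xi\ne0}\ \max\{e^{\xi/2},e^{\xi/(2d)}\}\,|f(\xi)| .
\]
We set $\W=W_1\times W_\eps$ and $\W^2=\{\bu:\bu,\bu',\bu''\in\W\}$, with the sum norms. We denote by $M$ the restriction of $\mathcal L$ to $D(M)=\{\bu\in\W^2:[\bu]=[\bu']=0\}$.
\end{definition}

These spaces do not depend on $m$, and $m\mapsto\bU'$ is smooth from $(0,\infty)$ to $\W^2$. The spaces are real, and are complexified in spectral statements.

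\subsection{The resolvent of $M$}
Let $\Omega=\{\lambda\in\C:\Re\lambda>-1/4\}$. For $\lambda\in\Omega$ and $0\le d\le 1$, the equation $d\kappa^2+\kappa=\lambda$ has the root
\begin{equation}\label{kappa}
\kappa_d(\lambda)=\frac{2\lambda}{1+\sqrt{1+4d\lambda}},
\end{equation}
where the square root is the principal one. We abbreviate
\[
k=\kappa_1(\lambda),\qquad q=\kappa_\eps(\lambda),\qquad p=\kappa_\eps(\lambda+A).
\]
Then $1+2k=\sqrt{1+4\lambda}$, and subtracting the equations for $p$ and $q$ gives
\begin{equation}\label{pq}
(p-q)\big(1+\eps(p+q)\big)=A .
\end{equation}

\begin{lemma}\label{lem-M}
For every $\lambda\in\Omega$, the operator $\lambda-M:D(M)\to\W$ is an isomorphism. Its inverse $R(\lambda)$ has norm $O(|\lambda|^{-1})$ in $\W$ as $|\lambda|\to\infty$ in $\Omega$.
\end{lemma}

\begin{proof}
\emph{Step 1: one equation.} Let $0<d\le1$ and $f\in W_d$, and consider
\begin{equation}\label{scalar}
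\lambda y-dy''-y'=f .
\end{equation}
The number $h=\sqrt{1+4d\lambda}$ satisfies $\Re h\ge\sqrt{1+4d\Re\lambda}>1-d$ and $\Re h\ge|h|/\sqrt2$. The characteristic exponents are $\kappa=\kappa_d(\lambda)=(h-1)/(2d)$ and $-(\kappa+1/d)$, and
\begin{equation}\label{signs}
-\Re\Big(\kappa+\frac1d\Big)<-\frac1{2d}\le-\frac12<\Re\kappa .
\end{equation}
So the homogeneous solutions allowed by the weight are the multiples of $e^{\kappa\xi}$ on $\xi<0$ and of $e^{-(\kappa+1/d)\xi}$ on $\xi>0$. They combine into the fundamental solution
\[
K_{d,\lambda}(\xi)=h^{-1}e^{-(\xi+h|\xi|)/(2d)} .
\]
For $\gamma\in\{\frac12,\frac1{2d}\}$ we have $0\le1-2d\gamma\le1-d$, whence
\[
\int_\R e^{\gamma\xi}|K_{d,\lambda}(\xi)|\,d\xi\le\frac{4d}{|h|\,(\Re h-1+d)} .
\]
Thus convolution with $K_{d,\lambda}$ is bounded on $W_d$, with norm $O(|\lambda|^{-1})$ as $|\lambda|\to\infty$. The function $y=K_{d,\lambda}*f$ is the only solution of \eqref{scalar} in $W_d$ with $[y]=[y']=0$. Moreover $y'\in W_d$, because $K_{d,\lambda}'/K_{d,\lambda}$ is bounded, and then $y''\in W_d$ by \eqref{scalar}.

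\emph{Step 2: the system.} Let $\bff\in\W$. By Step 1, the solutions in $W_\eps$ of the second equation of $(\lambda-\mathcal L)\bu=\bff$ are
\[
u_2=K_{\eps,\lambda+A}*f_2+ae^{p\xi}\quad(\xi<0),\qquad
u_2=K_{\eps,\lambda}*f_2+be^{-(q+1/\eps)\xi}\quad(\xi>0).
\]
The two exponents differ, by \eqref{pq}, so exactly one pair $(a,b)$ gives $[u_2]=[u_2']=0$. The first equation then has the unique solution $u_1=K_{1,\lambda}*(f_1+A\chi_-u_2)$. Hence the bounded operator $\lambda-M:D(M)\to\W$ is bijective.

Step 1 also gives $u_2=K_{\eps,\lambda}*(f_2-A\chi_-u_2)$. For large $|\lambda|$ it follows that $\|\bu\|_\W\le C|\lambda|^{-1}(\|\bff\|_\W+2A\|\bu\|_\W)$, and the last term can be absorbed in the left-hand side.
\end{proof}

\subsection{The dispersion function}
For $\lambda\in\Omega$, $m>0$ and $0\le\eps<1$, define
\begin{equation}\label{E}
E(\lambda)=E(\lambda,m,\eps)=1-\frac{(1+m)(1+k+q)}{(1+2k)(1+k+p)} .
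\end{equation}
The denominator does not vanish, since $\Re k$ and $\Re p$ exceed $-1/2$. At $\lambda=0$ we have $k=q=0$ and $p=m$, so $E(0)=0$.

If $\Re\lambda\ge0$, then $k$, $p$ and $q$ have nonnegative real parts. In this case $|1+k+p|\ge1$, and $|p-q|\le A$ by \eqref{pq}. Therefore
\begin{equation}\label{bound}
|E(\lambda,m,\eps)-1|\le\frac{(1+m)(1+A)}{|1+4\lambda|^{1/2}},\qquad \Re\lambda\ge0 .
\end{equation}

Only one value of the resolvent has to be computed.

\begin{lemma}\label{lem-G}
For $0<\eps<1$, the function $G(\lambda)=\ell R(\lambda)\bU'$, which is holomorphic in $\Omega$, satisfies $\lambda G(\lambda)=-\Theta_iE(\lambda)$.
\end{lemma}

\begin{proof}
Let $\bz=\lambda R(\lambda)\bU'-\bU'\in\W^2$. By \eqref{facts},
\[
(\lambda-\mathcal L)\bz=0,\qquad[\bz]=0,\qquad[\bz']=(-m,m/\eps).
\]
Thus $z_2=ae^{p\xi}$ for $\xi<0$ and $z_2=ae^{-(q+1/\eps)\xi}$ for $\xi>0$, where $a(1+\eps(p+q))=-m$. By \eqref{pq}, this means that $Aa=-m(p-q)$. Since $[K_{1,\lambda}']=-1$, the first component is $z_1=mK_{1,\lambda}+K_{1,\lambda}*(A\chi_-z_2)$. As $K_{1,\lambda}(\xi)=e^{-(1+k)\xi}/(1+2k)$ for $\xi\ge0$, we obtain
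\[
z_1(0)=\frac m{1+2k}\bigg(1-(p-q)\int_{-\infty}^0e^{(1+k+p)\eta}\,d\eta\bigg)
=\frac{m(1+k+q)}{(1+2k)(1+k+p)} .
\]
Finally, $\lambda G(\lambda)=z_1(0)-\Theta_i$ and $m=\Theta_i(1+m)$.
\end{proof}

\begin{remark}
The dispersion relation $D_\eps(\lambda;m)$ of \cite[Section 4]{BLZ20} is the product of $E$ and the factor $(1+\eps(p+q))(1+2k)(1+k+p)/(1+m)$, which has no zeros in $\Omega$.
\end{remark}

\section{The fully nonlinear problem}\label{sec-nonlinear}

\subsection{Elimination of the front}
We put the constraint $\ell\bu=0$ into the spaces, setting
\[
\X=\{\bff\in\W:\ell\bff=0\},\qquad \D=D(M)\cap\X,
\]
with the norms of $\W$ and $\W^2$ respectively. Let $\bu$ be a solution of \eqref{fixed} which is $C^1$ in time with values in $\W$, and small in $\W^2$. Then $\ell\dot\bu=0$, so applying $\ell$ to the equation gives
\begin{equation}\label{speed}
c=c(\bu,m):=\frac{\ell M\bu}{\Theta_i-\ell\bu'} .
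\end{equation}
For such functions, \eqref{fixed} is therefore equivalent to \eqref{speed} together with
\begin{equation}\label{FNL}
\dot\bu=\F(\bu,m):=M\bu+c(\bu,m)(\bU'+\bu'),\qquad \bu(t)\in\D .
\end{equation}
By \eqref{speed} we have $\ell\F=0$. Hence $\F$ is a $C^\infty$ map from the open set $\{|\ell\bu'|<\Theta_i\}$ of $\D\times(0,\infty)$ into $\X$, and $\F(0,m)=0$. Its derivative with respect to $\bu$ at $\bu=0$ is
\[
N=\Pi M:\D\to\X,\qquad\text{where}\quad \Pi\bff=\bff+\Theta_i^{-1}(\ell\bff)\,\bU' .
\]
Note that $\Pi$ is the projection of $\W$ onto $\X$ along $\bU'$.

\subsection{Analysis of the operator $N$}
We use the following criterion \cite[Proposition 2.1.11]{Lunardi95}: an operator $N$, densely defined or not, is sectorial if $\lambda(\lambda-N)^{-1}$ exists and is uniformly bounded on some right half-plane.

\begin{proposition}\label{prop-N}
Let $m>0$ and $0<\eps<1$. The operator $N$ is sectorial in $\X$, and its graph norm is equivalent to the norm of $\D$. Its spectrum in $\Omega$ consists of the zeros of $G(\lambda)=-\Theta_iE(\lambda)/\lambda$. Each simple zero of $G$ is an isolated, algebraically simple eigenvalue.
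\end{proposition}

\begin{proof}
Let $\lambda\in\Omega$, $\bff\in\X$ and $\bu\in\D$. The equation $(\lambda-N)\bu=\bff$ reads $\Pi((\lambda-M)\bu-\bff)=0$, that is,
\[
\bu=R(\lambda)\bff+\beta R(\lambda)\bU'\quad\text{for some }\beta\in\C .
\]
A function of this form lies in $\D$ if and only if $\ell R(\lambda)\bff+\beta G(\lambda)=0$. If $G(\lambda)=0$, then $R(\lambda)\bU'$ is an eigenfunction. Otherwise $\lambda-N:\D\to\X$ is an isomorphism, and
\begin{equation}\label{rank-one}
(\lambda-N)^{-1}\bff=R(\lambda)\bff-\frac{\ell R(\lambda)\bff}{G(\lambda)}\,R(\lambda)\bU' .
\end{equation}
At a simple zero $\lambda_0$ of $G$, the residue of \eqref{rank-one} takes its values in the line spanned by $R(\lambda_0)\bU'$. This residue is the spectral projection, so $\lambda_0$ is algebraically simple.

For large $\Re\lambda$, estimate \eqref{bound} gives $|G(\lambda)|\ge\Theta_i/(2|\lambda|)$. By Lemma \ref{lem-M}, the operator \eqref{rank-one} then has norm $O(|\lambda|^{-1})$, so $N$ is sectorial. The two norms are equivalent because $\lambda-N:\D\to\X$ is an isomorphism for these $\lambda$.
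\end{proof}

\section{The dispersion relation at high Lewis number}\label{sec-roots}

It remains to locate the zeros of $E$ in the closed right half-plane.

\begin{proposition}\label{prop-roots}
There exist $\eps_0,\delta\in(0,1)$ and analytic functions $\Lambda(m,\eps)\in\Omega$ and $m^c(\eps)\in(6-\delta,6+\delta)$, defined for $|m-6|<\delta$ and $0\le\eps<\eps_0$, with the following properties.
\begin{enumerate}[\rm (i)]
\item $m^c(0)=6$, $\Lambda(6,0)=i\sqrt3$ and $\Im\Lambda>0$.
\item The points $0$, $\Lambda$, $\overline\Lambda$ are simple zeros of $E(\cdot,m,\eps)$, and there is no other zero with $\Re\lambda\ge0$.
\item $\partial_m\Re\Lambda>0$, and $\Re\Lambda(m,\eps)=0$ if and only if $m=m^c(\eps)$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: $\eps=0$.} Here $q=\lambda=k^2+k$ and $p=\lambda+m$, so
\begin{equation}\label{E0}
E(\lambda,m,0)=\frac{k\,\big(2k^2-(m-4)k+2\big)}{(1+2k)\big((1+k)^2+m\big)} .
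\end{equation}
For $2<m<8$, the quadratic factor has two nonreal conjugate roots, with $\Re k=(m-4)/4>-1/2$. At these roots
\begin{equation}\label{real-part}
\lambda=k^2+k=\frac{m-2}2\,k-1,\qquad \Re\lambda=\frac{m(m-6)}8 .
\end{equation}
For $m=6$ we find $k=e^{\pm i\pi/3}$ and $\lambda=\pm i\sqrt3$. Hence the zeros of $E(\cdot,6,0)$ are $0$ and $\pm i\sqrt3$. They are simple, since $dk/d\lambda\neq0$.

\emph{Step 2: small $\eps$.} By \eqref{kappa} and \eqref{E}, $E$ extends analytically in all three variables to a neighborhood of each point $(\lambda,m,0)$ with $\lambda\in\Omega$ and $m>0$. The Implicit Function Theorem provides disjoint open disks in $\Omega$, centered at $0$ and $\pm i\sqrt3$, each of which contains exactly one zero of $E(\cdot,m,\eps)$ when $(m,\eps)$ is near $(6,0)$. These zeros are simple and analytic in $(m,\eps)$. The first is $0$, because $E(0)=0$. The other two form a pair $\Lambda,\overline\Lambda$, because $E(\overline\lambda)=\overline{E(\lambda)}$.

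Suppose that, along a sequence $(m_n,\eps_n)\to(6,0)$ with $\eps_n\ge0$, there were further zeros $\lambda_n$ with $\Re\lambda_n\ge0$. They would be bounded, by \eqref{bound}, and would accumulate at a zero of $E(\cdot,6,0)$ outside the three disks. This contradicts Step 1, and (ii) follows.

Finally, \eqref{real-part} gives $\partial_m\Re\Lambda(6,0)=3/4$. The Implicit Function Theorem, applied now to the equation $\Re\Lambda(m,\eps)=0$, yields $m^c$ and (iii) once $\delta$ and then $\eps_0$ are small enough.
\end{proof}

We set $\omega(\eps)=\Im\Lambda(m^c(\eps),\eps)$. The next two remarks are not needed for the main theorem.

\begin{remark}
At $\eps=0$ we have $\partial_\eps q=-\lambda^2$ and $\partial_\eps p=-\lambda^2-2m\lambda$. So, at $(i\sqrt3,6,0)$, the numerator $(1+2k)(1+k+p)-(1+m)(1+k+q)$ of $E$ has $m$-derivative $(1-i\sqrt3)/2$ and $\eps$-derivative $21(1-i\sqrt3)$. Hence $\partial_\eps\Lambda=42\,\partial_m\Lambda$ at $(6,0)$, and
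\[
m^c(\eps)=6-42\eps+O(\eps^2),\qquad\omega(\eps)=\sqrt3+O(\eps^2).
\]
\end{remark}

\begin{remark}
The same formulae settle spectral stability for fixed $m$. If $2<m<6$, the only zero of \eqref{E0} with $\Re\lambda\ge0$ is the simple zero $0$. The argument of Step 2 extends this to small $\eps$, so the spectrum of $N$ lies in $\{\Re\lambda<0\}$. If $m>6$, then \eqref{E0} has a zero with $\Re\lambda>0$ (for $m\ge8$ the roots of the quadratic factor are positive). By Rouch\'e's Theorem it persists for small $\eps$, and it is an eigenvalue of $N$. This is the spectral information to which the principle of linearized stability is applied in \cite[Section 4]{BLZ20}; we do not repeat that step.
\end{remark}

\section{Hopf bifurcation}\label{sec-hopf}

\subsection{The bifurcation theorem}
Fix $\alpha\in(0,1)$ and let $\Y=C^{1+\alpha}(\R;\X)\cap C^\alpha(\R;\D)$. As usual, a family of periodic functions with varying period is called smooth if it is smooth after time has been rescaled to make the period constant.

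\begin{theorem}\label{thm-hopf}
Let $0<\eps<\eps_0$, and let $m^c=m^c(\eps)$ and $\omega=\omega(\eps)$ be as in Section \ref{sec-roots}, so that $(m^c,\omega)\to(6,\sqrt3)$ as $\eps\to0$.
\begin{enumerate}[\rm (i)]
\item There exist $\sigma_0>0$ and a smooth family $(\widetilde m(\sigma),\rho(\sigma),\widetilde\bu_\sigma)\in\R\times\R\times\Y$, $|\sigma|<\sigma_0$, equal to $(m^c,1,0)$ at $\sigma=0$, such that $\widetilde\bu_\sigma$ solves \eqref{FNL} with $m=\widetilde m(\sigma)$ and has period $T(\sigma)=2\pi\rho(\sigma)/\omega$. For $\sigma\ne0$, it is not constant in time.
\item There exists $\eta_0>0$ with the following property. If $\bu\in\Y$ is a nonzero solution of \eqref{FNL} with parameter $\overline m$ and period $2\pi\overline\rho/\omega$, and
\[
\|\bu\|_\Y+|\overline m-m^c|+|\overline\rho-1|\le\eta_0,
\]
then $\overline m=\widetilde m(\sigma)$, $\overline\rho=\rho(\sigma)$ and $\bu=\widetilde\bu_\sigma(\cdot+t_0)$ for some $|\sigma|<\sigma_0$ and $t_0\in\R$.
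\end{enumerate}
\end{theorem}

We use the same abstract result as \cite{BLZ20}, in the following special case.

\begin{theorem}[{\cite{DL86}, \cite[Theorem 9.3.3]{Lunardi95}}]\label{thm-DL}
Let $\D\hookrightarrow\X$ be real Banach spaces, the embedding being continuous but not necessarily dense. Let $\F$ be a $C^\infty$ map from a neighborhood of $(0,m^c)$ in $\D\times\R$ into $\X$, with $\F(0,m)=0$, and let $N_m=\partial_{\bu}\F(0,m)$. Assume that:
\begin{enumerate}[\rm (a)]
\item each $N_m$ is sectorial in $\X$, with graph norm equivalent to the norm of $\D$;
\item the spectrum of $N_{m^c}$ in $\{\Re\lambda\ge0\}$ consists of two isolated, algebraically simple eigenvalues $\pm i\omega$, with $\omega>0$;
\item the eigenvalue $\Lambda(m)$ of $N_m$ which continues $i\omega$ satisfies $\frac{d}{dm}\Re\Lambda(m^c)\ne0$.
\end{enumerate}
Then, for every $\alpha\in(0,1)$, statements {\rm (i)} and {\rm (ii)} above hold for the equation $\dot\bu=\F(\bu,m)$.
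\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm-hopf}]
The map $\F$ in \eqref{FNL} is smooth, and (a) is part of Proposition \ref{prop-N}. By Proposition \ref{prop-roots}(ii), the function $G(\lambda)=-\Theta_iE(\lambda)/\lambda$ does not vanish at $0$, has simple zeros at $\Lambda$ and $\overline\Lambda$, and has no other zero with $\Re\lambda\ge0$. Thus (b) and (c) follow from Propositions \ref{prop-N} and \ref{prop-roots}(iii).
\end{proof}

\subsection{Pulsating solutions of the free interface problem}
We now return to the original variables.

\begin{theorem}\label{thm-front}
Let $|\sigma|<\sigma_0$ and $m=\widetilde m(\sigma)$, and let $\bU$ be the corresponding wave. Problem \eqref{model} has the solution
\[
(\Theta,\Phi)(t,x)=\bU(x-g(t))+\widetilde\bu_\sigma(t,x-g(t)),\qquad g(t)=(1+\overline c_\sigma)\,t+h_\sigma(t),
\]
where $\overline c_\sigma$ is the time average of $c(\widetilde\bu_\sigma,m)$, and $h_\sigma\in C^{1+\alpha}(\R)$ has period $T(\sigma)$. For $\sigma=0$ this is the traveling wave. For $\sigma\neq0$ its profile is periodic and nonconstant in time.
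\end{theorem}

\begin{proof}
The function $c(t)=c(\widetilde\bu_\sigma(t),m)$ is $T(\sigma)$-periodic and of class $C^\alpha$, and $(\widetilde\bu_\sigma,c)$ solves \eqref{fixed}. Take $h_\sigma(t)=\int_0^t(c(s)-\overline c_\sigma)\,ds$, so that $\dot g=1+c$.
\end{proof}

\subsection{The formulation with a spectral projection}
In \cite[Theorem 5.3]{BLZ20} the result is stated for another unknown $\bw$. We check that it differs from $\bu$ by a linear isomorphism. Let $L$ be the restriction of $\mathcal L$ to
\[
D(L)=\big\{\bw\in\W^2:\ [\bw]=0,\ \ [\bw']=(1+m)\,w_1(0)\,(-1,1/\eps)\big\}.
\]
The equation studied there is
\begin{equation}\label{w-eq}
\dot\bw=L\bw+\frac{(L\bw)_1(0^+)}{\Theta_i-w_1(0)-w_1'(0^+)}\;Q\Big(\frac{w_1(0)}{\Theta_i}\,\bU''+\bw'\Big),\qquad \bw(t)\in Q(D(L)),
\end{equation}
where $I-Q$ is the spectral projection of $L$ for the eigenvalue $0$.

\begin{theorem}\label{thm-w}
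For $|m-6|<\delta$ and $0<\eps<\eps_0$, the point $0$ is an isolated simple eigenvalue of $L$. Theorem \ref{thm-hopf} holds for equation \eqref{w-eq}, with $C^{1+\alpha}(\R;\W)\cap C^\alpha(\R;Q(D(L)))$ in place of $\Y$ and $Q\widetilde\bu_\sigma$ in place of $\widetilde\bu_\sigma$.
\end{theorem}

\begin{proof}
By \eqref{facts}, $\bU'\in D(L)$ and $L\bU'=0$. Also $D(L)\cap\X=\D$, so $D(L)=\D\oplus\R\bU'$ and $L=M\Pi$ on $D(L)$. In the splitting $\W=\X\oplus\R\bU'$, the operator $L$ is therefore triangular, with diagonal entries $N$ and $0$. Since $G(0)\neq0$, the entry $N$ is invertible. Hence $0$ is an isolated simple eigenvalue of $L$, and $Q$ is the projection along $\bU'$ onto the range $M(\D)$ of $L$.

As $\Pi(\bff-MN^{-1}\Pi\bff)=0$, we have
\[
Q\bff=MN^{-1}\Pi\bff=\bff+\Theta_i^{-1}\ell\big(\bff-MN^{-1}\Pi\bff\big)\,\bU' .
\]
So $Q$, like $\Pi$, depends smoothly on $m$ as an operator on $\W$ and on $\W^2$. These two projections have the same kernel. Consequently $\bu\mapsto\bw=Q\bu$ is an isomorphism of $\X$ onto $Q(\W)$ and of $\D$ onto $Q(D(L))$, with inverse $\Pi$. On $Q(D(L))$ we have $\bw=QN^{-1}\Pi L\bw$, so the graph norm of $L$ is equivalent there to the norm of $\W^2$, locally uniformly in $m$.

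This isomorphism carries \eqref{FNL} into $\dot\bw=Q\F(\bu,m)=L\bw+c(\bu,m)\,Q\bu'$, where $\bu=\Pi\bw$. By \eqref{facts},
\[
M\bu=L\bw,\qquad \bu'=\bw'+\Theta_i^{-1}w_1(0)\,\bU'',\qquad \ell\bu'=w_1'(0^+)+w_1(0).
\]
In view of \eqref{speed}, the transformed equation is exactly \eqref{w-eq}. Both statements of Theorem \ref{thm-hopf} therefore carry over.
\end{proof}

\end{document}
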